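\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\sE}{\mathsf E}

\title[Uniform blow-up time for the Ginzburg--Landau equation]{Uniform bounds for the blow-up time of the complex Ginzburg--Landau equation in the Schr\"odinger limit}
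\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the focusing complex Ginzburg--Landau equation
\[
e^{-i\theta}\partial_tu=\Delta u+|u|^\alpha u,\qquad x\in\R^N,\quad |\theta|<\tfrac\pi2 .
\]
Cazenave, Dickstein and Weissler showed that the blow-up time of a negative-energy solution stays bounded as $\theta\to\pm\frac\pi2$ if the datum is radial, $N\ge2$ and $\frac4N\le\alpha\le4$. They asked whether the symmetry and the restriction $\alpha\le4$ can be removed.

We remove both, with no decay assumption, for every $\alpha\ge\frac4N$ such that $\frac4\alpha\notin\{1,\dots,N-2\}$. This includes all energy-subcritical powers $\alpha\ge\frac4N$ in all dimensions. If $|x|u_0$ and $|x|\nabla u_0$ are square integrable, the uniform bound holds for every $\alpha\ge\frac4N$.

For localized data, the proof uses the weighted dissipation in the variance identity to control the growth of the variance. For general data and supercritical powers, a bounded virial multiplier adapted to the mass density leads to a Riccati inequality whose constants do not depend on $\theta$.
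\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge1$, $\alpha>0$ and $|\theta|<\frac\pi2$, and consider
\begin{equation}\label{eq:GL}
\begin{cases}
e^{-i\theta}\partial_tu=\Delta u+|u|^\alpha u,\\
u|_{t=0}=u_0\in H^1(\R^N)\cap C_0(\R^N).
\end{cases}
\end{equation}
The angle $\theta=0$ gives the nonlinear heat equation, and the limits $\theta\to\pm\frac\pi2$ give the focusing nonlinear Schr\"odinger equation (NLS). The scaling $u\mapsto\lambda^{2/\alpha}u(\lambda^2t,\lambda x)$ preserves \eqref{eq:GL}, and it preserves the $L^2$ norm when $\alpha=\frac4N$. We write
\[
m:=\|u\|_2^2,\qquad K:=\|\nabla u\|_2^2,\qquad P:=\frac{\alpha}{\alpha+2}\int|u|^{\alpha+2},\qquad E:=\frac12K-\frac1\alpha P,
\]
and $m_0:=\|u_0\|_2^2$, $\eps:=\cos\theta$.

By \cite[Section 2]{CDW}, problem \eqref{eq:GL} has a unique maximal solution
\[
u\in C([0,T_\theta);H^1\cap C_0)\cap C((0,T_\theta);H^2)\cap C^1((0,T_\theta);L^2),
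\]
and $\|u(t)\|_\infty\to\infty$ as $t\uparrow T_\theta$ if $T_\theta<\infty$. The mass and the energy satisfy
\begin{equation}\label{eq:laws}
m'=2\eps\Big(\frac{\alpha+2}{\alpha}P-K\Big),\qquad E'=-\eps\|\partial_tu\|_2^2 .
\end{equation}

Using Levine's method \cite{Levine}, Cazenave, Dickstein and Weissler \cite[Theorem 1.1]{CDW} proved that $E(u_0)<0$ implies
\begin{equation}\label{eq:Levine}
T_\theta\le\frac{\|u_0\|_2^2}{\alpha(\alpha+2)|E(u_0)|\cos\theta}.
\end{equation}
This bound diverges in the Schr\"odinger limit. For $\alpha<\frac4N$ it has the correct order, since then $T_\theta\ge c/\cos\theta$ \cite[Theorem 1.2]{CDW}. For $\alpha\ge\frac4N$ one expects
\begin{equation}\label{eq:uniform}
\sup_{|\theta|<\pi/2}T_\theta<\infty .
\end{equation}
In \cite[Theorem 1.5]{CDW} this is proved for radial data when $N\ge2$ and $\frac4N\le\alpha\le4$. The authors leave open whether symmetry and the condition $\alpha\le4$ are needed. They also point out that their argument requires both even for data of finite variance. See \cite{CS} for a survey.

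For NLS itself, negative energy forces blow-up for data of finite variance \cite{Glassey}, and for radial data when $N\ge2$ and $\alpha\le4$ \cite{OT}. General $H^1$ data were treated recently by X.~Liu \cite{Liu} for $\alpha=\frac4N$, by Yang \cite{Yang} for $(N,\alpha)=(3,2)$, and by B.~Liu and Yang \cite{LY} for $N\ge2$ and $\frac4N<\alpha\le\frac4{N-1}$. These theorems do not yield \eqref{eq:uniform}. Convergence to an NLS solution before its blow-up time bounds $T_\theta$ only from below, and weak dissipation could conceivably arrest the collapse for a long time.

Our two theorems show that this does not happen.

\begin{theorem}[General data]\label{thm:main}
Let $N\ge1$ and $\alpha\ge\frac4N$, and assume that $\frac4\alpha\notin\{1,\dots,N-2\}$. Then \eqref{eq:uniform} holds for every $u_0\in H^1\cap C_0$ with $E(u_0)<0$.

If $\alpha>\frac4N$, the bound depends only on $N$, $\alpha$, $m_0$ and $E(u_0)$. If in addition $(N-2)\alpha<4$, then
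\begin{equation}\label{eq:mass-bound}
T_\theta\le C(N,\alpha)\,\|u_0\|_2^{\frac{4\alpha}{N\alpha-4}}\qquad\text{for all }|\theta|<\tfrac\pi2 .
\end{equation}
\end{theorem}

\begin{theorem}[Localized data]\label{thm:variance}
Let $N\ge1$ and let $\alpha\ge\frac4N$ be arbitrary. Then \eqref{eq:uniform} holds for every $u_0\in H^1\cap C_0$ with $E(u_0)<0$ and $|x|u_0,\ |x|\nabla u_0\in L^2$.
\end{theorem}

We outline the arguments, beginning with Theorem~\ref{thm:variance}. The identity of \cite{CDW} for the variance $V=\int|x|^2|u|^2$ contains the unfavorable term $\eps\int|x|^2|u|^{\alpha+2}$. It also contains the weighted dissipation $D=\eps^2\int|x|^2|\partial_tu|^2$, with a favorable sign. We use the equation to bound the first by the second. Up to lower order terms, this gives a function $y$ such that
\[
y'\ge8|E(u_0)|+2D,\qquad \tfrac12V'\le-y+\beta\sqrt{VD},\qquad\beta:=\frac{\alpha+4}{\alpha+2}.
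\]
Once $y>0$, it follows that
\[
\Big(\frac yV\Big)'\ge\Big(2-\frac{\beta^2}2\Big)\Big(\frac yV\Big)^2 ,
\]
and $\beta<2$ for every $\alpha>0$. We use a time-integrated form of this computation. A favorable weighted square is retained for a similar purpose, to close a Riccati inequality, in the work of Nguyen and Dinh \cite{ND} on a quadratic Schr\"odinger system.

For Theorem~\ref{thm:main} we first show that, on a fixed fraction of its lifespan, $u$ solves NLS with a forcing term $f$ such that $\|f\|_{L^2_{t,x}}^2\lesssim m_0/T_\theta$. When $\alpha>\frac4N$, we then construct a bounded vector field $X$, depending on $|u(t)|^2$, for which $J=\im\int\bar u\,X\cdot\nabla u$ satisfies
\[
J'\le-cP+C\|f\|_2^2,\qquad J^2\le CP .
\]
Multipliers adapted to the mass density were used in this way by Yang \cite{Yang}. His construction is one-dimensional and requires $\alpha\le\frac4{N-1}$; see \cite[Remark 3.3]{LY}. Ours is a superposition over all scales $r$ of the fields $-r^2\nabla\log(k_{r,g}*|u|^2)$, where $k_{r,g}$ is an anisotropic kernel. The metric $g$ is driven by a matrix ODE in the scale variable. Up to small errors, this ODE keeps the eigenvalues of $\nabla X$ in $[0,1]$, and it pushes $\lceil4/\alpha\rceil$ of them to $1$ wherever the nonlinearity matters. This gives coercivity when $\frac4\alpha$ is not an integer. For the integer values $\frac4\alpha=N-1$ and $\frac4\alpha=N$ we adapt the arguments of \cite{Yang,LY} and of \cite{Liu}, respectively.

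\begin{remark}[Range of exponents]
The condition $\alpha\ge\frac4N$ is necessary, by \cite[Theorem 1.2]{CDW}. No exponent is excluded from Theorem~\ref{thm:main} when $N\le2$. When $N\ge3$, the $N-2$ excluded exponents lie in $[\frac4{N-2},4]$. For these, \eqref{eq:uniform} holds for localized data by Theorem~\ref{thm:variance} and for radial data by \cite{CDW}. We do not prove it there for data that are neither radial nor localized.
\end{remark}

\begin{remark}[Conventions]
Complex conjugation changes $\theta$ into $-\theta$, so we assume $0\le\theta<\frac\pi2$. We always assume $E(u_0)<0$. Then \eqref{eq:laws} gives
\begin{equation}\label{eq:KP}
2K\le\frac4\alpha P,\qquad P\ge\alpha|E(u_0)|,\qquad m'\ge2\eps P .
\end{equation}
We write $\rho:=|u|^2$ and $j:=\im(\bar u\nabla u)$.
\end{remark}

\section{Dissipation estimates and virial identities}

Set
\[
S:=\frac{\alpha(\alpha+2)}{4+\alpha(\alpha+2)}\,T_\theta,\qquad f:=i\partial_tu+\Delta u+|u|^\alpha u .
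\]
It suffices to bound $S$.

\begin{lemma}[Small dissipation]\label{lem:diss}
For $0\le t\le S$,
\[
m(t)\le4m_0,\qquad\int_0^S\|f\|_2^2\le\frac{2m_0}S,\qquad\eps\int_0^tP\le\frac32m_0\Big(\frac tS\Big)^{1/2},\qquad\eps\le\frac{m_0}{4|E(u_0)|S}.
\]
\end{lemma}

\begin{proof}
For $t\le S$ we have $\alpha(\alpha+2)(T_\theta-t)\ge4S$. Hence \eqref{eq:Levine}, applied with datum $u(t)$, gives $\eps|E(u(t))|\le m(t)/(4S)$. At $t=0$ this is the last assertion. By \eqref{eq:laws}, it also gives
\[
\eps^2\int_0^t\|\partial_tu\|_2^2\le\frac{m(t)}{4S}.
\]
Since $m'=2\eps\re\int\bar u\,e^{-i\theta}\partial_tu$, we have $(\sqrt m)'\le\eps\|\partial_tu\|_2$. Therefore
\[
\sqrt{m(t)}-\sqrt{m_0}\le\tfrac12(t/S)^{1/2}\sqrt{m(t)}.
\]
It follows that $m(t)\le4m_0$ and $m(t)-m_0\le3m_0(t/S)^{1/2}$. The third assertion now follows from \eqref{eq:KP}. Finally,
\[
|f|^2=|1+ie^{i\theta}|^2|\partial_tu|^2=2(1-\sin\theta)|\partial_tu|^2\le2\eps^2|\partial_tu|^2 .\qedhere
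\]
\end{proof}

For a real vector field $X$, define
\[
Q_X:=2\re\sum_{k,l}\int\partial_kX_l\,\partial_ku\,\partial_l\bar u+\frac12\int\nabla\dv X\cdot\nabla\rho-\frac\alpha{\alpha+2}\int\dv X\,|u|^{\alpha+2}.
\]
For a weight $\Psi\ge0$, define
\begin{gather*}
V:=\int\Psi\rho,\qquad D:=\eps^2\int\Psi|\partial_tu|^2,\\
Y:=\sin\theta\int\nabla\Psi\cdot j+\eps\int\Big(\Psi|\nabla u|^2-\frac2{\alpha+2}\Psi|u|^{\alpha+2}-\frac12\rho\,\Delta\Psi\Big).
\end{gather*}

\begin{lemma}[Virial identities]\label{lem:id}
On $(0,T_\theta)$ we have
\begin{equation}\label{eq:cont}
\partial_t\rho=-2\dv j+2\im(\bar uf).
\end{equation}
If $X\in W^{1,\infty}$ does not depend on time, then at any time at which $u\,\nabla\dv X\in L^2$,
\begin{equation}\label{eq:mom}
\frac d{dt}\int X\cdot j=Q_X+\re\int(2X\cdot\nabla\bar u+\bar u\dv X)f .
\end{equation}
If $\Psi\in C^4\cap W^{4,\infty}$, then
\begin{equation}\label{eq:var}
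Y'=Q_{\nabla\Psi}-2D,\qquad\frac12V'=Y+\eps\int\big(-2\Psi|\nabla u|^2+\beta\Psi|u|^{\alpha+2}+\rho\,\Delta\Psi\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_tu=i(\Delta u+|u|^\alpha u-f)$, which gives \eqref{eq:cont}. The left side of \eqref{eq:mom} equals $-\im\int(2X\cdot\nabla\bar u+\bar u\dv X)\partial_tu$, and \eqref{eq:mom} follows by integration by parts. For smooth $\Psi$, the identities \eqref{eq:var} are a rearrangement of the two formulas of \cite[Lemma 5.1]{CDW}. The general case follows by mollifying $\Psi$.
\end{proof}

\section{A variance--dissipation inequality}

Let
\[
\nu:=\frac4{4-\beta^2}>1,\qquad\chi(t):=\Big(1-\frac tS\Big)^\nu .
\]
This exponent is chosen so that $\beta^2(\chi')^2=4\chi\chi''$. The next estimate does not involve $\|\Psi\|_\infty$.

\begin{proposition}[Variance--dissipation inequality]\label{prop:variance}
Let $0\le\Psi\in C^4\cap W^{4,\infty}$ satisfy $\Delta\Psi\le2N$. Then
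\[
-\int_0^S\chi\,Q_{\nabla\Psi}\,dt\le Y(0)+4Nm_0+\frac\nu{2S}V(0).
\]
\end{proposition}

\begin{proof}
By the equation and the Cauchy--Schwarz inequality,
\[
\eps\int\Big(-\Psi|\nabla u|^2+\Psi|u|^{\alpha+2}+\frac12\rho\,\Delta\Psi\Big)=\eps\re\int\Psi\bar u\,e^{-i\theta}\partial_tu\le\sqrt{VD}.
\]
The last term of \eqref{eq:var} equals $\beta$ times this quantity, plus
\[
-(2-\beta)\eps\int\Psi|\nabla u|^2+\Big(1-\frac\beta2\Big)\eps\int\rho\,\Delta\Psi .
\]
Since $1<\beta<2$ and $m\le4m_0$, this remainder is at most $4Nm_0$. Thus
\[
-Y\le-\tfrac12V'+\beta\sqrt{VD}+4Nm_0 .
\]
Multiplying the first identity in \eqref{eq:var} by $-\chi$ and integrating by parts twice, we get
\begin{align*}
\int_0^S\chi\,(2D-Q_{\nabla\Psi})&=Y(0)+\int_0^S|\chi'|\,(-Y)\\
&\le Y(0)+4Nm_0+\frac\nu{2S}V(0)+\int_0^S\Big(\beta|\chi'|\sqrt{VD}-\frac12\chi''V\Big).
\end{align*}
The claim follows because
\[
\beta|\chi'|\sqrt{VD}\le2\chi D+\frac{\beta^2(\chi')^2}{8\chi}V=2\chi D+\frac12\chi''V .\qedhere
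\]
\end{proof}

\section{Geometry of the multiscale multiplier}\label{sec:geometry}

In this section $\alpha>\frac4N$, and $\rho\ge0$ is any function with $0<\int\rho\le4$. Put
\[
n:=\lceil4/\alpha\rceil\le N,\qquad\gamma:=N-\frac4\alpha>0 .
\]
Since $N-\gamma>n-1$, we can fix $q\ge N+2$ so large that
\[
\delta:=N-c_q\gamma-(n-1)>0,\qquad\text{where }c_q:=1+\frac{N+2}{2q}\le\frac32 .
\]
For $r>0$ and a positive definite symmetric matrix $g$, define
\[
k_{r,g}(z):=\Big(1+\frac{gz\cdot z}{2qr^2}\Big)^{-q},\qquad k_r:=k_{r,I},\qquad\ell(x,r,g):=\log(k_{r,g}*\rho)(x),
\]
and
\[
Z:=-r^2\nabla_x\ell,\qquad H:=-r^2\nabla_x^2\ell,\qquad d:=r\,\partial_r\ell .
\]
The number $d$ plays the role of the dimension of $\rho$ near $x$ at scale $r$. The symbol $\nabla_x$ always denotes differentiation with $g$ held fixed.

\begin{lemma}[One scale]\label{lem:one}
The matrix $\widehat H:=g^{-1/2}Hg^{-1/2}$ and the number $d$ satisfy
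\[
-(2q+2)I\le\widehat H\le I,\qquad0\le d\le2q,\qquad\tr\widehat H\ge n-1+\delta+c_q(\gamma-d).
\]
\end{lemma}

\begin{proof}
Let $\zeta=g^{1/2}(x-x')/r$ and $\varpi=1+|\zeta|^2/(2q)$. Let $\langle\cdot\rangle$ denote the mean with respect to the probability measure proportional to $\varpi^{-q}\rho(x')\,dx'$. Differentiation gives
\[
\widehat H=\Big\langle\frac I\varpi-\Big(1+\frac1q\Big)\frac{\zeta\otimes\zeta}{\varpi^2}\Big\rangle+\Big\langle\frac\zeta\varpi\Big\rangle\otimes\Big\langle\frac\zeta\varpi\Big\rangle,\qquad d=\Big\langle\frac{|\zeta|^2}\varpi\Big\rangle .
\]
The first two assertions follow from Jensen's inequality and the bounds $\varpi\ge1$ and $|\zeta|^2/\varpi\le2q$. Since $\langle1/\varpi\rangle=1-d/(2q)$, we also have $\tr\widehat H\ge N-c_qd$, which is the third assertion.
\end{proof}

The multiplier depends on parameters $0<\mu<\frac12$, $B\ge1$, $0<\lambda<1$, $R\ge1$ and $s_1>0$. For $0\le s\le s_1$ we write $r=Re^{-s}$. Let $\varphi(y):=\log(1+e^{\lambda y})$, so that
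\[
0<\varphi'\le\lambda,\qquad|\varphi''|\le\lambda\varphi',\qquad|\varphi'''|\le\lambda^2\varphi' .
\]
Define
\[
y(x,s):=\ell(x,r,I)+\gamma s-\log4,\qquad b:=\int_0^s\varphi'(y)\,ds',\qquad a:=e^{-b/B}\varphi'(y).
\]
Then $y(x,0)\le0$, $0<a\le\lambda$, and
\[
\tau(x,s):=\int_0^sa\,ds'=B(1-e^{-b/B})\le B .
\]
For each $x$, let the symmetric matrix $M(x,s)$ solve
\begin{equation}\label{eq:ODE}
\partial_sM=a\,H(x,r,g(M)),\qquad M(x,0)=0,\qquad g(M):=(I-M)(\mu I+M).
\end{equation}
The multiplier is
\begin{equation}\label{eq:X}
X(x):=\int_0^{s_1}a(x,s)\,Z\big(x,r,g(M(x,s))\big)\,ds .
\end{equation}

\begin{lemma}[Multiplier geometry]\label{lem:geometry}
Given $\mu$, there are $B$, $C$ and $\lambda_0>0$, depending only on $N,\alpha,\mu$, such that the following holds for all $\lambda\le\lambda_0$ and all $R$, $s_1$. The solution of \eqref{eq:ODE} exists on $[0,s_1]$ and satisfies $-\mu I<M<I$ and $C^{-1}I\le g(M)\le I$. Moreover,
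\begin{gather}
|\nabla^ia|\le C\lambda a\,r^{-i},\qquad|\nabla^iM|\le C\lambda r^{-i}\qquad(i=1,2),\label{eq:slow}\\
|X|\le CR,\qquad|\nabla X-M(\cdot,s_1)|\le C\lambda .\label{eq:gradX}
\end{gather}
If $\lambda y(x,s)\ge(1+\gamma B)\log2$ for some $s\in[0,s_1]$, then
\begin{equation}\label{eq:trace}
\tr M(x,s_1)\ge n-N\mu .
\end{equation}
\end{lemma}

\begin{proof}
For $-\mu<z<1$ let
\[
e(z):=\int_0^z\frac{dz'}{(1-z')(\mu+z')}.
\]
This function increases from $-\infty$ to $+\infty$. Choose $B\ge1$ with $\delta B/2-2\ge Ne(1-\mu)$.

\emph{Step 1: confinement.} Let $z_1\ge\dots\ge z_N$ be the eigenvalues of $M$. They are locally Lipschitz in $s$, and for a.e.\ $s$ we have $\partial_sz_i=(\partial_sM)\xi\cdot\xi$ for some unit eigenvector $\xi$ associated with $z_i$. Hence $\partial_se(z_i)=a\,\widehat H\xi\cdot\xi$. By Lemma~\ref{lem:one},
\begin{equation}\label{eq:logit}
-(2q+2)B\le e(z_i)\le\tau\le B .
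\end{equation}
So $M$ stays in a compact subset of $\{-\mu I<M<I\}$. This gives existence on $[0,s_1]$ and the bounds on $g(M)$.

\emph{Step 2: derivatives.} For $C^{-1}I\le g\le I$ we have $k_{r,g}\simeq k_r$ and
\begin{equation}\label{eq:kernel}
|\nabla^i\partial_g^lk_{r,g}(z)|\le C_{i,l}(r+|z|)^{-i}k_r(z).
\end{equation}
Consequently,
\begin{equation}\label{eq:ell}
|\nabla_x^i\partial_g^l\ell|\le C_{i,l}\,r^{-i}\qquad(i+l\ge1).
\end{equation}
For $i=1,2$ it follows that $|\nabla^i\varphi'(y)|\le C\lambda\varphi'(y)r^{-i}$. Since $\int_0^s(Re^{-s'})^{-i}ds'\le r^{-i}$, we get $|\nabla^ib|\le C\lambda r^{-i}$, and then the bound on $\nabla^ia$. Differentiating \eqref{eq:ODE} gives, first for $i=1$ and then for $i=2$,
\[
|\partial_s\nabla^iM|\le Ca\,r^{-i}+Ca\,|\nabla^iM| .
\]
As $a\le\lambda$ and $\int a\,ds\le B$, Gronwall's lemma completes the proof of \eqref{eq:slow}.

We have $|Z|+|\partial_gZ|\le Cr$, so $|X|\le CR$. When we differentiate \eqref{eq:X}, the term with $g$ and $a$ frozen is $\int aH\,ds=M(\cdot,s_1)$. By \eqref{eq:slow}, the other terms are bounded by $C\lambda\int a\,ds$. This proves \eqref{eq:gradX}.

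\emph{Step 3: the trace.} Fix $x$, and evaluate $d$ and $\widehat H$ at $g=g(M)$. The function $\psi(s):=\ell(x,r,g(M))-\ell(x,r,I)$ is bounded by $C$, and
\[
\gamma-d=\partial_sy+\partial_s\psi+O(a).
\]
Since $|\partial_sa|\le C\lambda a$, integration by parts gives $\int_0^{s_1}a\,\partial_s\psi=O(\lambda)$. Also $\int_0^{s_1}a^2\le\lambda B$, and
\[
\int_0^{s_1}a\,\partial_sy=\big[e^{-b/B}\varphi(y)\big]_0^{s_1}+\frac1B\int_0^{s_1}a\,\varphi(y)\ge-\log2 .
\]
Note that $c_q\log2<2$. By Lemma~\ref{lem:one}, for small $\lambda$ we therefore have, at $s=s_1$,
\[
\sum_{i=1}^Ne(z_i)=\int_0^{s_1}a\tr\widehat H\ge(n-1+\delta)\tau-2 .
\]
Together with \eqref{eq:logit}, this gives $(N-n+1)\,e(z_n)\ge\delta\tau-2$.

Suppose now that $\lambda y(x,s)\ge(1+\gamma B)\log2$ for some $s$. Since $\partial_sy\le\gamma$ and $\varphi(y)\ge\lambda y$,
\[
\gamma\,b(x,s)\ge\varphi(y(x,s))-\log2\ge\gamma B\log2 .
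\]
Thus $\tau(x,s_1)\ge B/2$, and our choice of $B$ gives $z_n\ge1-\mu$. The remaining eigenvalues exceed $-\mu$, so \eqref{eq:trace} follows.
\end{proof}

To estimate $\partial_tX$ and $\nabla^2X$ we need orthogonality between scales in $L^2(\rho\,dx)$. We denote the norm and scalar product of this space by $\|\cdot\|_\rho$ and $\langle\cdot,\cdot\rangle_\rho$. Let $\cM$ be the centered maximal operator of the measure $\rho\,dx$. Its norm on $L^2(\rho\,dx)$ is bounded in terms of $N$ alone \cite[Theorem 2.19]{Mattila}. Put
\[
\pi_r(x,x'):=\frac{k_r(x-x')}{(k_r*\rho)(x)}.
\]
Since $k_r$ is radial and decreasing,
\begin{equation}\label{eq:max}
\int\pi_r(x,x')|h(x')|\rho(x')\,dx'\le\cM h(x).
\end{equation}
We also have the Schur bounds
\begin{equation}\label{eq:Schur}
\int\pi_r(x,x')\rho(x')\,dx'=1,\qquad\int\pi_r(x,x')\rho(x)\,dx\le C .
\end{equation}
For the second, tile $\R^N$ by cubes $\mathsf q$ of side $r$. On each cube $k_r*\rho\ge c\int_{\mathsf q}\rho$, so the integral is at most $C\sum_{\mathsf q}\sup_{\mathsf q}k_r(\cdot-x')\le C$.

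The measure $\rho\,dx$ need not be doubling, so we use the random dyadic grids of Nazarov, Treil and Volberg \cite{NTV}. Let $(\omega_l)_{l\in\mathbb Z}$ be independent and uniformly distributed in $\{0,1\}^N$. Let $\cD_i$ be the standard grid of side $2^{-i}$, translated by $\sum_{l>i}2^{-l}\omega_l$. These grids are nested. Let $\sE_i$ be the operator of averaging over the cubes of $\cD_i$ with respect to $\rho\,dx$, and put $h_l:=\sE_lh-\sE_{l-1}h$. The $h_l$ are orthogonal, and $h-\sE_ih=\sum_{l>i}h_l$. Given $\Lambda\ge1$, define $i(s)\in\mathbb Z$ by
\[
\frac r{2\Lambda}<2^{-i(s)}\le\frac r\Lambda .
\]

\begin{lemma}[Orthogonality of scales]\label{lem:square}
Let $\cT_sh(x)=\int t_s(x,x')h(x')\rho(x')\,dx'$, where the kernels are measurable, do not depend on $(\omega_l)$, and satisfy
\begin{equation}\label{eq:ts}
|t_s|+r|\nabla_{x'}t_s|\le C\,\frac r{r+|x-x'|}\,\pi_r(x,x').
\end{equation}
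Then $\cR_sh:=\cT_sh-(\cT_s1)\,\sE_{i(s)}h$ satisfies
\[
\mathbb E\int_0^{s_1}\|\cR_sh\|_\rho^2\,ds\le C_\Lambda\|h\|_\rho^2 ,
\]
where $C_\Lambda$ does not depend on $\rho$, $R$ or $s_1$.
\end{lemma}

\begin{proof}
Write $i=i(s)$ and
\[
\cR_sh=\cT_s(h-\sE_ih)+\cR_s^0h,\qquad\cR^0_sh:=\cT_s\sE_ih-(\cT_s1)\sE_ih .
\]
Each value of $i$ corresponds to an $s$-interval of length at most $\log2$.

For $l>i$, the function $h_l$ has mean zero on each cube of $\cD_{l-1}$. The gradient bound in \eqref{eq:ts} and the Schur bounds \eqref{eq:Schur} give $\|\cT_sh_l\|_\rho\le C2^{i-l}\|h_l\|_\rho$. By Young's inequality for sums,
\[
\int_0^{s_1}\|\cT_s(h-\sE_{i(s)}h)\|_\rho^2\,ds\le C\|h\|_\rho^2 .
\]

Next let $A_0=\{|x-x'|\le r\}$ and $A_k=\{2^{k-1}r<|x-x'|\le2^kr\}$ for $k\ge1$. By the Cauchy--Schwarz inequality,
\[
\|\cR_s^0h\|_\rho^2\le C\sum_{k\ge0}4^{-k}\iint_{A_k}\pi_r(x,x')\,|\sE_ih(x)-\sE_ih(x')|^2\rho(x)\rho(x')\,dx\,dx' .
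\]
A pair $(x,x')\in A_k$ is separated by at most $N(2^{k+1}\Lambda+1)$ hyperplanes of $\cD_i$. Conditionally on $\cD_i$, each of them is a hyperplane of $\cD_{i-k-k_0}$ with probability $2^{-k-k_0}$. So for a suitable $k_0=k_0(N,\Lambda)$, the two points lie in the same cube of $\cD_{i-k-k_0}$ with conditional probability at least $\frac12$. In that event,
\[
\sE_ih(x)-\sE_ih(x')=h_{i,k}(x)-h_{i,k}(x'),\qquad h_{i,k}:=\sE_ih-\sE_{i-k-k_0}h .
\]
The left side depends only on $\cD_i$. Hence
\[
\mathbb E|\sE_ih(x)-\sE_ih(x')|^2\le4\,\mathbb E\big(|h_{i,k}(x)|^2+|h_{i,k}(x')|^2\big),
\]
and \eqref{eq:Schur} gives $\mathbb E\|\cR_s^0h\|_\rho^2\le C\sum_k4^{-k}\,\mathbb E\|h_{i,k}\|_\rho^2$. We conclude using $\sum_i\|h_{i,k}\|_\rho^2\le(k+k_0)\|h\|_\rho^2$.
\end{proof}

\section{Coercive virial inequalities}

\begin{proposition}[Supercritical virial inequality]\label{prop:super}
Let $\alpha>\frac4N$, and suppose that $\frac4\alpha$ either is not an integer or equals $N-1$. Let $m_0=1$. There are $c,C>0$, depending only on $N$ and $\alpha$, and a function $J$ on $(0,S)$, such that $|J|\le CK^{1/2}$ and
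\begin{equation}\label{eq:super}
J(t_2)-J(t_1)\le\int_{t_1}^{t_2}\big(-cP+C\|f\|_2^2+C\|f\|_2\big)\,dt,\qquad0<t_1<t_2<S .
\end{equation}
\end{proposition}

\begin{proof}[Proof when $4/\alpha$ is not an integer]
Let $X(t)$ be the field \eqref{eq:X} built from $\rho(t)$, and set $J:=\int X\cdot j$. Then $|J|\le CRK^{1/2}$. The parameters do not depend on time. They are chosen in the order $\mu$, $\Lambda$, $\lambda$, $R$, $s_1$, and only $s_1$ depends on the solution. In this proof $C$ may depend on $N,\alpha,\mu$, and any other dependence is indicated by a subscript. No constant depends on $s_1$.

Where $u\ne0$, define real $v$, $w$, $\sigma$ by
\[
\frac{\nabla u}u=w+iv,\qquad\rho\sigma=2\im(\bar uf),
\]
and set them equal to zero elsewhere. Then $j=\rho v$, $\nabla\rho=2\rho w$, and $\re(\nabla u\otimes\nabla\bar u)=\rho(v\otimes v+w\otimes w)$ a.e. In particular,
\[
\|v\|_\rho^2+\|w\|_\rho^2=K,\qquad\|\sigma\|_\rho\le2\|f\|_2 .
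\]
At a fixed time consider the operators
\[
\cT_sv:=-r^2\nabla_x\frac{\dv(k_{r,g}*(\rho v))}{k_{r,g}*\rho},\qquad\cT_s'w:=r^2\,\frac{(\nabla^2k_{r,g})*(\rho w)}{k_{r,g}*\rho},
\]
where $g=g(M(x,s))$ is inserted after differentiation. By \eqref{eq:kernel}, the entries of their kernels satisfy \eqref{eq:ts}. For a constant vector $\xi$ we have $\cT_s\xi=H\xi$. Let $\cR_s$ and $\cR_s'$ be the corresponding remainders. By Lemma~\ref{lem:square}, we can select a grid for which
\[
\int_0^{s_1}\big(\|\cR_sv\|_\rho^2+\|\cR_s'w\|_\rho^2\big)\,ds\le C_\Lambda K .
\]
Since $\int a^2\,ds\le\lambda B$ at every point, it follows that
\begin{equation}\label{eq:rem}
\Big\|\int_0^{s_1}a\,\big(|\cR_sv|+|\cR_s'w|\big)\,ds\Big\|_\rho\le C_\Lambda\sqrt{\lambda K}.
\end{equation}
We write $h^*:=\sup_i|\sE_ih|$. Doob's inequality gives $\|h^*\|_\rho\le2\|h\|_\rho$.

\emph{Step 1: second derivatives of $X$.} Let $W:=\cM w$. Moving one derivative onto $\rho$ and using \eqref{eq:kernel} and \eqref{eq:max}, we obtain
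\[
|\nabla_x^i\partial_g^l\ell|\le Cr^{1-i}W\qquad(i\ge1).
\]
Thus $|\partial_g^lZ|\le Cr^2W$ and $|\nabla_x\partial_g^lZ|\le CrW$. By \eqref{eq:slow}, every term of $\nabla^2(aZ)$ in which a derivative falls on $a$ or $M$ is bounded by $C\lambda aW$. Hence
\[
|\nabla^2X|\le\int_0^{s_1}a\,r^2|\nabla_x^3\ell|\,ds+C\lambda W .
\]
When $rW>1$ we use $r^2|\nabla^3_x\ell|\le C/r$. When $rW\le1$ we expand $\nabla_x^3\ell$. The term containing three derivatives of $k_{r,g}*\rho$ is $2r^{-2}\cT_s'w$, and the other terms are $O(W^2/r)$. Since $|\cT_s'1|\le CrW$, this gives
\[
r^2|\nabla_x^3\ell|\le C|\cR_s'w|+CrW(W+w^*).
\]
Now $a\le\lambda$, $\int_{\{rW>1\}}r^{-1}ds\le W$ and $\int_{\{rW\le1\}}rW\,ds\le1$. With \eqref{eq:rem} we obtain $\|\nabla^2X\|_\rho\le C_\Lambda\sqrt{\lambda K}$. Therefore
\begin{equation}\label{eq:step1}
\Big|\frac12\int\nabla\dv X\cdot\nabla\rho\Big|=|\langle\nabla\dv X,w\rangle_\rho|\le C_\Lambda\sqrt\lambda\,K .
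\end{equation}

\emph{Step 2: the time derivative of $X$.} Since $\rho\in C^1((0,S);L^1)$, the function $\ell$ and its derivatives in $x$ and $g$ are $C^1$ in time. The same is then true of $a$, $M$ and $X$. Let $U:=\cM v+R\,\cM\sigma$. By \eqref{eq:cont}, \eqref{eq:kernel} and \eqref{eq:max}, at fixed $g$ we have
\[
|\nabla_x^i\partial_t\ell|\le Cr^{-i-1}U\quad(0\le i\le2),\qquad|\partial_tZ+2\cT_sv|\le Cr\,\cM\sigma .
\]
The argument that gave \eqref{eq:slow} now gives $|\partial_ta|\le C\lambda aU/r$ and $|\partial_tM|\le C\lambda U/r$. Hence
\begin{equation}\label{eq:Xt}
\Big|\partial_tX+2\int_0^{s_1}a\,\cT_sv\,ds\Big|\le C\lambda\,\cM v+CR\,\cM\sigma .
\end{equation}
Insert $\cT_sv=H\sE_{i(s)}v+\cR_sv$, and recall that $M_1:=M(\cdot,s_1)=\int_0^{s_1}aH\,ds$. By \eqref{eq:rem},
\begin{equation}\label{eq:step2}
2\langle M_1v,v\rangle_\rho+\int\partial_tX\cdot j\le2\mathcal I+C_\Lambda\sqrt\lambda\,K+CR\|f\|_2K^{1/2},
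\end{equation}
where
\[
\mathcal I:=\int_0^{s_1}\big\langle v,\,aH(v-\sE_{i(s)}v)\big\rangle_\rho\,ds .
\]

We claim that
\begin{equation}\label{eq:Garding}
\mathcal I\le(1+C/\Lambda)\|v\|_\rho^2 .
\end{equation}
Let $\widetilde H_s:=\sE_{i(s)}(aH)$. By \eqref{eq:slow} and \eqref{eq:ell}, we have $|\nabla(aH)|\le Ca/r$, and $a$ varies by a bounded factor on each cube of $\cD_{i(s)}$. So $|aH-\widetilde H_s|\le Ca/\Lambda$. Replacing $aH$ by $\widetilde H_s$ therefore changes $\mathcal I$ by at most
\[
\frac{CB}\Lambda\int|v|(|v|+v^*)\rho\le\frac C\Lambda\|v\|_\rho^2 .
\]
Since $\widetilde H_s$ is constant on the cubes of $\cD_{i(s)}$, orthogonality of the martingale differences $v_l=\sE_lv-\sE_{l-1}v$ gives
\[
\int_0^{s_1}\big\langle v,\widetilde H_s(v-\sE_{i(s)}v)\big\rangle_\rho\,ds=\sum_l\Big\langle v_l,\Big(\int_{\{s:\,i(s)<l\}}\widetilde H_s\,ds\Big)v_l\Big\rangle_\rho .
\]
Each set $\{s:i(s)<l\}$ is an initial subinterval of $[0,s_1]$. The matrix in parentheses thus differs by at most $C/\Lambda$ from a value of $M$, and $M<I$. This proves \eqref{eq:Garding}.

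By \eqref{eq:gradX}, the first term of $Q_X$ is at most $2\|w\|_\rho^2+2\langle M_1v,v\rangle_\rho+C\lambda K$. We combine this with \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:Garding}, and choose first $\Lambda$ large and then $\lambda$ small. The result is
\begin{equation}\label{eq:kinetic}
Q_X+\int\partial_tX\cdot j\le(2+\mu)K-\frac\alpha{\alpha+2}\int\dv X\,|u|^{\alpha+2}+CR\|f\|_2K^{1/2}.
\end{equation}
We may also assume that $|\dv X-\tr M_1|\le\mu$.

\emph{Step 3: the nonlinear term.} For $\vartheta>0$ let
\[
\mathcal B:=\{x:\ (k_r*\rho)(x)\ge\vartheta r^\gamma\text{ for some }r>0\}.
\]
Outside $\mathcal B$ we use Hedberg's argument \cite{Hedberg}. Let $\cM_0$ be the usual Hardy--Littlewood maximal operator. For a.e.\ $x\notin\mathcal B$ and all $r>0$,
\[
|u(x)|\le\frac1{|B(x,r)|}\int_{B(x,r)}|u|+Cr\,\cM_0(\nabla u)(x)\le C\vartheta^{1/2}r^{-2/\alpha}+Cr\,\cM_0(\nabla u)(x).
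\]
Optimizing in $r$ gives $|u|^{\alpha+2}\le C\vartheta^{\alpha/2}\cM_0(\nabla u)^2$ there. We fix $\vartheta$ so small that
\[
\int_{\R^N\setminus\mathcal B}|u|^{\alpha+2}\le\mu K .
\]
Next fix $R\ge1$ with $\lambda\log(\vartheta R^\gamma/4)\ge(1+\gamma B)\log2$. A radius $r$ as in the definition of $\mathcal B$ is smaller than $R$, because $k_r*\rho\le4$. It is also bounded below, uniformly on $[0,S]$, because $k_r*\rho\le C\|u\|_\infty^2r^N$ and $\gamma<N$. Choose $s_1$ so large that all such radii lie in $[Re^{-s_1},R]$. At such a radius, $y\ge\log(\vartheta R^\gamma/4)$.

By Lemma~\ref{lem:geometry}, we have $\dv X\ge n-(N+1)\mu$ on $\mathcal B$, and $\dv X\ge-(N+1)\mu$ everywhere. Hence
\[
\frac\alpha{\alpha+2}\int\dv X\,|u|^{\alpha+2}\ge\big(n-(N+1)\mu\big)P-n\mu K .
\]
Recall that $2K\le\frac4\alpha P$ and $n>\frac4\alpha$. If $\mu$ is small in terms of $N$ and $\alpha$, then \eqref{eq:kinetic} becomes
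\[
Q_X+\int\partial_tX\cdot j\le-\frac12\Big(n-\frac4\alpha\Big)P+CR\|f\|_2K^{1/2}.
\]

\emph{Step 4: integration in time.} The fields $X$, $\nabla X$ and $\nabla^2X$ are bounded. By \eqref{eq:Xt} and $|\cT_sv|\le C\cM v$, the function $\partial_tX\cdot j$ is integrable on $[t_1,t_2]\times\R^N$. Multiply $X$ by a spatial cutoff, apply \eqref{eq:mom} and the product rule, integrate in time, and let the cutoff tend to $1$. This yields
\[
J(t_2)-J(t_1)\le\int_{t_1}^{t_2}\Big(Q_X+\int\partial_tX\cdot j+C(RK^{1/2}+1)\|f\|_2\Big)dt .
\]
Young's inequality gives \eqref{eq:super}.
\end{proof}

In the remaining case we use Yang's one-dimensional multiplier \cite{Yang}, in the form given in \cite[Lemma 2.1 and its proof, (2.8), Lemma 2.3]{LY}.

\begin{lemma}[One-dimensional multiplier \cite{Yang,LY}]\label{lem:Yang}
Let $\varrho=\phi^2$ with $0\le\phi\in H^1(\R)$ and $\phi\ne0$, and let $F(z)=\int_{-\infty}^z\varrho$. For $\kappa>0$, let $\Gamma_\kappa\ge0$ be the difference between the least concave majorant of $\kappa^{-1}\int_0^zF-z^2/2$ and this function itself. Then $\Gamma_\kappa\in C_c^1(\R)$, and $G_\kappa:=F/\kappa+\Gamma_\kappa'$ is Lipschitz, with
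\[
0\le G_\kappa\le\|\varrho\|_1/\kappa,\qquad0\le G_\kappa'\le1,\qquad G_\kappa'=1\text{ on }\{\Gamma_\kappa>0\}.
\]
If $L=\log(\kappa_1/\kappa_0)>1$, then $G:=L^{-1}\int_{\kappa_0}^{\kappa_1}G_\kappa\,d\kappa/\kappa$ satisfies $G'\in H^1(\R)$, $G'=1$ on $\{\varrho\ge\kappa_1\}$, and $\int|G''\varrho'|\le CL^{-1}\|\phi'\|_2^2$ with an absolute constant $C$.
\end{lemma}

The time derivative of this multiplier needs a different treatment from that in \cite{Yang,LY}, because the mass is not conserved here.

\begin{proof}[Proof of Proposition~\ref{prop:super} when $4/\alpha=N-1$]
For $1\le k\le N$, let $\varrho_k(t,x_k)$ and $p_k(t,x_k)$ be the integrals of $\rho$ and $j_k$ over the other variables. Then $\|(\sqrt{\varrho_k})'\|_2\le\|\partial_ku\|_2$. Let $X_k(t,x_k)$ be the function $G$ built from $\varrho_k(t)$, and set $J:=\int X\cdot j$. Then $|J|\le C\kappa_0^{-1}K^{1/2}$.

The Gagliardo--Nirenberg inequality on $\R^{N-1}$ gives
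\[
\int_{\{\varrho_k<\kappa_1\}}|u|^{\alpha+2}\le C\kappa_1^{\alpha/2}K .
\]
Since $2K\le(N-1)P$, for $\kappa_1$ small and $L$ large we obtain
\begin{equation}\label{eq:QYang}
Q_X\le\big(2+CL^{-1}+C\kappa_1^{\alpha/2}\big)K-NP\le-\tfrac12P .
\end{equation}

Fix $k$, $\kappa\in[\kappa_0,\kappa_1]$ and $t\in(0,S)$. Let $[\,\cdot\,]$ denote the increment between the times $t$ and $t+h$, where $h>0$, and put $p:=p_k(t+h)$. We have $\varrho_k\in C^1_tL^1$ and $p_k\in C_tW^{1,1}$. So \eqref{eq:cont} gives
\[
[F]=-2hp+\mathsf e,\qquad\|\mathsf e\|_\infty\le4h\|f(t)\|_2+o(h).
\]
Let $\Omega$ be the set where $\Gamma_\kappa(t)+\Gamma_\kappa(t+h)>0$. Lemma~\ref{lem:Yang} implies $|\Omega|\le8/\kappa$ and $[G_\kappa'][\Gamma_\kappa]\ge0$ a.e. The function $[F]-\kappa[G_\kappa]=-\kappa[\Gamma_\kappa']$ vanishes outside $\Omega$, and therefore
\begin{equation}\label{eq:monotone}
\int_\Omega[G_\kappa]\big([F]-\kappa[G_\kappa]\big)=\kappa\int[G_\kappa'][\Gamma_\kappa]\ge0 .
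\end{equation}
It follows that
\[
2h\int_\Omega p\,[G_\kappa]\le\int_\Omega\big(\mathsf e\,[G_\kappa]-\kappa[G_\kappa]^2\big)\le\frac{2\|\mathsf e\|_\infty^2}{\kappa^2}.
\]
Outside $\Omega$ we have $\kappa p\,[G_\kappa]=-2hp^2+p\,\mathsf e\le|p||\mathsf e|$. Now average in $\kappa$ and sum over $k$. Using \eqref{eq:mom} for the frozen field $X(t)$, and then \eqref{eq:QYang}, we find
\[
\limsup_{h\downarrow0}\frac{J(t+h)-J(t)}h\le-\frac12P+C\|f\|_2^2+C(K^{1/2}+1)\|f\|_2 .
\]
By \eqref{eq:monotone} we also have $\|[G_\kappa]\|_{L^2(\Omega)}+\|[G_\kappa]\|_{L^\infty(\R\setminus\Omega)}\le C\|[F]\|_\infty$, so $J$ is continuous. The bound on its Dini derivative is continuous in time and can be integrated. Young's inequality gives \eqref{eq:super}.
\end{proof}

When $\alpha=\frac4N$ there is no coercive term $-cP$, and we use \eqref{eq:var} with a fixed weight. The weight and the exterior estimate below are those of X.~Liu \cite{Liu}. We repeat his argument in order to include the forcing. Let
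\[
\psi(r):=\int_0^r2z\,e^{-(z-1)_+^5}\,dz,\qquad\Psi_R(x):=R^2\psi(|x|/R),\qquad\omega_R(x):=2-\psi''(|x|/R).
\]
Then $\Psi_R\in C^4\cap W^{4,\infty}$, and $\Psi_R\ge R^2$ for $|x|\ge R$. Direct computation gives
\begin{equation}\label{eq:psi}
0\le2-\psi'(r)/r\le2-\psi''(r)\simeq\min\{(r-1)_+^4,1\}.
\end{equation}

\begin{proposition}[Critical virial inequality]\label{prop:critical}
Let $\alpha=\frac4N$. There are $\eta=\eta(N)\in(0,1)$ and $C_1=C_1(N,m_0)$ with the following property. If
\[
t\le\min\{S,R^2\},\qquad\sup_{[0,t]}\|u\|_{L^2(|x|>R)}\le\eta,\qquad\int_0^t\|f\|_2\le\eta,
\]
then $\int_0^tQ_{\nabla\Psi_R}\le8E(u_0)\,t+C_1$.
\end{proposition}

\begin{proof}
Put $p=2+\frac4N$ and $\mathcal K:=\|\omega_R^{1/2}\partial_ru\|_2$. By \eqref{eq:psi},
\begin{equation}\label{eq:Qcrit}
Q_{\nabla\Psi_R}\le8E(u_0)-2\mathcal K^2+N\int\omega_R|u|^p+Cm_0R^{-2}.
\end{equation}
For $0\le h\le1$ let $A_h:=\int_0^t\int_{|x|>(1+h)R}|u|^p$. Choose $h\in(0,1]$ maximizing $h^3A_h$. Then $A_{h/2}\le8A_h$, and \eqref{eq:psi} gives $\int_0^t\int\omega_R|u|^p\le Ch^3A_h$.

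Let $\zeta$ be a radial cutoff which vanishes for $|x|\le(1+\frac h2)R$, equals $1$ for $|x|\ge(1+h)R$, and satisfies $|\nabla^i\zeta|\le C(hR)^{-i}$. Then
\[
(i\partial_t+\Delta)(\zeta u)=-\zeta|u|^{p-2}u+\mathcal F,\qquad\mathcal F:=2\nabla\zeta\cdot\nabla u+u\Delta\zeta+\zeta f .
\]
Since $\omega_R\ge ch^4$ on the support of $\nabla\zeta$,
\[
\int_0^t\|\mathcal F\|_2\le Ch^{-3}R^{-1}\int_0^t\mathcal K+Ch^{-2}\eta .
\]
Split $[0,t]$ into at most $1+\eta^{-2}A_{h/2}+\eta^{-1}\int_0^t\|\mathcal F\|_2$ intervals, each contributing at most $\eta^2$ to $A_{h/2}$ and at most $\eta$ to $\int_0^t\|\mathcal F\|_2$. On each interval the Strichartz estimates \cite{Caz} give
\[
\|\zeta u\|_{L^p_{t,x}}\le C(\eta+\eta^{2(p-1)/p})\le C\eta .
\]
Summing the $p$-th powers, we get
\[
A_h\le C\eta^{p-2}\Big(\eta^2+A_{h/2}+\eta\int_0^t\|\mathcal F\|_2\Big).
\]
For small $\eta$ the term $A_{h/2}\le8A_h$ can be absorbed. Hence
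\[
N\int_0^t\!\!\int\omega_R|u|^p\le C+\frac CR\int_0^t\mathcal K\le C+\frac{Ct}{R^2}+2\int_0^t\mathcal K^2 .
\]
It remains to integrate \eqref{eq:Qcrit} and use $t\le R^2$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The case $\alpha>\frac4N$.} By scaling we may assume $m_0=1$. We have $P\ge p_0$ on $[0,S]$, with $p_0=\alpha|E(u_0)|$. If $(N-2)\alpha<4$, the Gagliardo--Nirenberg inequality and \eqref{eq:KP} give $P\le CK^{N\alpha/4}\le CP^{N\alpha/4}$, so in that case we may take $p_0=p_0(N,\alpha)$ instead. The constants below depend only on $N$, $\alpha$ and $p_0$.

We may assume $S\ge1$, so that $\int_0^S\|f\|_2^2\le2$ by Lemma~\ref{lem:diss}. In \eqref{eq:super} we estimate $C\|f\|_2\le\frac c2P+C\|f\|_2^2$. For $0<t<S/2$ set
\[
\mathcal Y(t):=\int_{S/2-t}^{S/2+t}P,\qquad\text{so that}\qquad\mathcal Y'(t)=P(S/2+t)+P(S/2-t)\ge2p_0 .
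\]
Proposition~\ref{prop:super} and \eqref{eq:KP} give
\[
\frac c2\,\mathcal Y(t)\le|J(S/2+t)|+|J(S/2-t)|+C\le C\,\mathcal Y'(t)^{1/2}.
\]
Hence $\mathcal Y'\ge c_1(1+\mathcal Y^2)$ for some $c_1>0$. Thus $\arctan\mathcal Y(t)\ge c_1t$ on $(0,S/2)$, and $S\le\pi/c_1$. Undoing the scaling multiplies time by $\|u_0\|_2^{4\alpha/(N\alpha-4)}$. This proves \eqref{eq:uniform}, the stated dependence of the bound, and \eqref{eq:mass-bound}.

\emph{The case $\alpha=\frac4N$.} Suppose that $S\to\infty$ along a sequence of angles. Write $E(u_0)=-E_0$ and take $\Psi=\Psi_R$. By dominated convergence, as $R\to\infty$,
\[
V(0)=o(R^2),\qquad b_R:=C_1+\Big|\int\nabla\Psi_R\cdot j(0)\Big|=o(R).
\]
These quantities do not depend on $\theta$. Fix $R\ge1$ such that
\[
\mathcal A:=\frac12V(0)+\frac{b_R^2}{8E_0}<\min\Big\{\frac{\eta^2}2,\,2E_0\Big\}R^2 .
\]
By Lemma~\ref{lem:diss}, the numbers $\eps$, $\eps\int_0^RP$ and $\int_0^R\|f\|_2$ tend to zero along the sequence.

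Suppose that $V\le\eta^2R^2$ on $[0,t]\subset[0,R]$. For large $S$, Proposition~\ref{prop:critical} then applies on every initial subinterval of $[0,t]$. The first identity in \eqref{eq:var} gives $Y(t')\le b_R-8E_0t'+o(1)$ for $t'\le t$. The second then gives
\[
\frac12V(t)\le\frac12V(0)+b_Rt-4E_0t^2+o(1)\le\mathcal A-2E_0t^2+o(1),
\]
where $o(1)$ is uniform in $t\le R$. Since $\mathcal A<\eta^2R^2/2$, a continuity argument shows that $V\le\eta^2R^2$ on all of $[0,R]$ when $S$ is large. Taking $t=R$ gives $V(R)<0$ for large $S$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
Apply Proposition~\ref{prop:variance} to the weight $\Psi=R^2(1-e^{-|x|^2/R^2})$ of \cite{ND}. It satisfies
\[
0\le\Psi\le|x|^2,\qquad|\nabla\Psi|\le2|x|,\qquad-2\le\Delta\Psi\le2N .
\]
Hence $V(0)\le\||x|u_0\|_2^2$ and
\[
Y(0)+4Nm_0\le A_0:=2\||x|u_0\|_2\|\nabla u_0\|_2+\||x|\nabla u_0\|_2^2+(4N+1)m_0 .
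\]
As $R\to\infty$, we have $\nabla^2\Psi\to2I$ pointwise and boundedly, and $\|\Delta^2\Psi\|_\infty\to0$. So $Q_{\nabla\Psi}$ converges boundedly on $[0,S]$ to
\[
4K-2NP=2N\alpha E-(N\alpha-4)K\le-8|E(u_0)| .
\]
Since $\int_0^S\chi=S/(\nu+1)$, we arrive at
\[
\frac{8|E(u_0)|}{\nu+1}\,S\le A_0+\frac\nu{2S}\||x|u_0\|_2^2 .
\]
No coefficient in this inequality depends on $\theta$. It bounds $S$, and hence $T_\theta$, uniformly.
\end{proof}

\end{document}
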